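\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\be}{\mathbf E}
\newcommand{\bp}{\mathbf P}
\newcommand{\by}{\overline Y}
\newcommand{\ca}{\mathcal A}
\newcommand{\cac}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ci}{\mathcal I}
\newcommand{\ck}{\mathcal K}
\newcommand{\cn}{\mathcal N}
\newcommand{\cu}{\mathcal U}
\newcommand{\se}{\mathfrak e}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\T}{\mathrm T}
\newcommand{\cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
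\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[LAN property without contraction]{LAN property for fractional stochastic differential equations with any Hurst parameter and non-contractive drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a multidimensional stochastic differential equation with additive fractional noise, observed continuously on $[0,\tau]$, whose drift depends on an unknown parameter. We prove Local Asymptotic Normality (LAN) as $\tau\to\infty$ for every Hurst parameter $H\in(0,1)$. The drift has to be confining at infinity, but need not be contractive anywhere. The Fisher information has two scales, $\tau$ and $\tau^{2-2H}$, and the smoothness we require in the parameter is optimal. The proof rests on an ergodic theorem of independent interest: the solution converges to equilibrium at a stretched exponential rate in total variation, and its correlations decay at the optimal rate $t^{2H-2}$. We also prove asymptotic efficiency of the maximum likelihood estimator.
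\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $d$-dimensional fractional Brownian motion (fBm) indexed by $\R$, with Hurst parameter $H\in(0,1)$. Its components are independent centered Gaussian processes with $B_0=0$ and $\be|B^i_t-B^i_s|^2=|t-s|^{2H}$. We observe on $[0,\tau]$ the solution of
\begin{equation}\label{sde}
Y_t=y_0+\int_0^t b(Y_s;\te)\,ds+\sigma B_t .
\end{equation}
The point $y_0\in\R^d$ and the invertible $d\times d$ matrix $\sigma$ are known. The unknown parameter $\te$ belongs to an open set $\Theta\subset\R^q$, and $\bp^\tau_\te$ denotes the law of the observation.

Liu, Nualart and Tindel \cite{LNT} proved the LAN property of this model for $H>1/2$ under the contraction condition $\langle b(x)-b(y),x-y\rangle\le-\alpha|x-y|^2$, and left the case $H<1/2$ open. Chiba \cite{Ch1} treated $1/4<H<1/2$ when $d=1$ and $-\alpha^{-1}\le\partial_xb\le-\alpha$, and discovered that a second rate $\tau^{1-H}$ appears; see also \cite{Ch2}. For $H\le1/4$ we know of LAN results only for a linear drift, due to Chiba and Takabatake \cite{CT}. All these works rely on contraction, which excludes for instance a double-well potential. Our aim is to remove the restrictions on $H$ and $d$, together with the contraction condition.

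Fix $N\ge1$. Our assumption on the dynamics is the following.

\begin{hypothesis}\label{hyp:conf}
For each $\te\in\Theta$ the map $b=b(\cdot;\te)$ is locally Lipschitz, and there are $\alpha,c>0$, which may depend on $\te$, such that $|b(x)|\le c(1+|x|)^N$ and
\[
\langle b(x+z),x\rangle\le-\alpha|x|\qquad\text{whenever}\quad |x|\ge c(1+|z|)^N .
\]
\end{hypothesis}

For drifts of polynomial growth, this follows from Hairer's condition \cite{Ha}, namely $\langle b(x)-b(y),x-y\rangle\le C_1-C_2|x-y|^2$. If $d=1$, or if $b$ is bounded, it follows from $\limsup_{|x|\to\infty}\langle b(x),x/|x|\rangle<0$, the classical assumption for ergodic diffusions. Our first result describes the long time behavior of \eqref{sde}. In it, $\|\cdot\|_{\cac^\lambda}$ is the H\"older norm on $[0,L]$, supremum norm included.

\begin{theorem}\label{thm:erg}
Let $H\in(0,1)$, assume Hypothesis \ref{hyp:conf} and fix $\te$. There is a stationary solution $\by$, whose law does not depend on $y_0$, with the following properties.

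\noindent\emph{(i)} The law $\pi$ of $\by_0$ has full support and moments of all orders. There are $C,\delta>0$ such that, as laws on $\cac(\R_+;\R^d)$,
\[
\|\mathcal L(Y_{t+\cdot})-\mathcal L(\by)\|_{\rm TV}\le C\exp(-t^\delta/C),\qquad t\ge0 .
\]

\noindent\emph{(ii)} Let $0<\lambda<H$ and $L,K\ge1$. There is $C$ such that, for all Borel functionals $F,G$ on $\cac([0,L];\R^d)$ bounded in absolute value by $(1+\|\cdot\|_{\cac^\lambda})^K$,
\[
|\cov(F(Y_{s+\cdot}),G(Y_{t+\cdot}))|\le C(1+|t-s|)^{2H-2},\qquad s,t\ge0 .
\]
The same bound holds for $\by$.
\end{theorem}

For $H\neq1/2$ the exponent in (ii) is attained by the fractional Ornstein--Uhlenbeck process \cite{CKM}. We have not optimized $\delta$. For a general non-contractive drift, the best rate known to us in (i) was Hairer's $t^{-\gamma}$, where $\gamma<1/8$ \cite{Ha}. Faster rates were obtained in \cite{LS,PR} when contraction fails only mildly.

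We turn to the dependence on $\te$. Let $\beta=0$ if $H\le1/2$, and fix $\beta\in(1-\frac1{2H},1]$ if $H>1/2$. Let $\cac^\beta_N$ be the space of continuous (scalar, vector or matrix valued) functions on $\R^d$ such that
\[
\|f\|:=\sup_x\frac{|f(x)|}{(1+|x|)^N}+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\beta(1+|x|+|y|)^N}<\infty .
\]

\begin{hypothesis}\label{hyp:reg}
The map $\te'\mapsto b(\cdot;\te')$ sends $\Theta$ into $\cac^\beta_N$ and is differentiable at the point $\te$ under consideration. We denote its derivative by $\hat b:\R^d\to\R^{d\times q}$.
\end{hypothesis}

\begin{definition}
The model is LAN at $\te$ with invertible rate matrices $\vp_\tau$ if there are random vectors $\Delta_\tau$, converging in law to $\cn(0,I_q)$ under $\bp^\tau_\te$, such that for every bounded family $(u_\tau)$ in $\R^q$,
\begin{equation}\label{lan}
\log\frac{d\bp^\tau_{\te+\vp_\tau u_\tau}}{d\bp^\tau_\te}=\langle u_\tau,\Delta_\tau\rangle-\frac12|u_\tau|^2+o_{\bp}(1),\qquad\tau\to\infty .
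\end{equation}
\end{definition}

To describe the information, set
\[
c_H^2=\Gamma(2H+1)\sin(\pi H),\qquad \kappa_H=\frac{\Gamma(3/2-H)}{2H\,\Gamma(H+1/2)\,\Gamma(3-2H)} .
\]
For $f\in\cac^\beta_N$ with values in $\R^d$, define a finite measure $\mu_f$ and a quadratic form $\ce$ by
\[
\sum_{i=1}^d\cov\big(f^i(\by_t),f^i(\by_0)\big)=\int_\R e^{it\xi}\mu_f(d\xi),\qquad \ce(f)=\frac1{c_H^2}\int_\R|\xi|^{2H-1}\mu_f(d\xi).
\]
Put $g=\sigma^{-1}\hat b$ and $m=\int g\,d\pi\in\R^{d\times q}$. Let $\Sigma$ be the symmetric matrix with $u^\T\Sigma u=\ce(gu)$, and set
\begin{equation}\label{info}
\ci_\tau=\tau\,\Sigma+\kappa_H\,\tau^{2-2H}\,m^\T m,\qquad
p=\begin{cases}2-2H&\text{if $H<1/2$ and $\ker m\ne\{0\}$},\\ \frac1{2-2H}&\text{if $H>1/2$ and $\ker\Sigma\ne\{0\}$},\\ 1&\text{otherwise}.\end{cases}
\end{equation}
Our main result reads as follows.

\begin{theorem}\label{thm:lan}
Let $H\in(0,1)$ and $d,q\ge1$, and assume Hypotheses \ref{hyp:conf} and \ref{hyp:reg}.

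\noindent\emph{(i)} The matrix $\Sigma$ is finite, and $\Sigma u=0$ if and only if the function $\hat bu$ is constant. The matrix $\ci_\tau$ is positive definite if and only if the columns of $\hat b$ are linearly independent functions.

\noindent\emph{(ii)} Suppose that these columns are linearly independent and that
\begin{equation}\label{rem}
\|b(\cdot;\te+h)-b(\cdot;\te)-\hat b\,h\|=o(|h|^p),\qquad h\to0 .
\end{equation}
Then the model is LAN at $\te$ with $\vp_\tau=\ci_\tau^{-1/2}$.

\noindent\emph{(iii)} For every $H\ne1/2$ there is a model with $p>1$ which satisfies the assumptions of \emph{(ii)} with $O(|h|^p)$ in place of $o(|h|^p)$, and is not LAN at $\te$ for any choice of rate.
\end{theorem}

Condition \eqref{rem} is already part of Hypothesis \ref{hyp:reg} when $p=1$. It holds for every $H$ if $b$ is affine in $\te$, and for every $H<3/4$ if $\te'\mapsto b(\cdot;\te')$ is of class $\cac^2$. For $H\ge3/4$ and singular $\Sigma$, we will see that LAN can fail even for a polynomial drift.

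Theorem \ref{thm:lan} extends the earlier results in the following way. The assumptions of \cite{LNT} give a remainder $O(|h|^{2-\beta})$ in \eqref{rem} by interpolation, so they imply ours for $\beta<1$, and $\Sigma$ is the matrix found there (see Remark \ref{rk:LNT}). The assumptions of \cite{Ch1} give a remainder $O(|h|^2)$. The rate matrix in \cite{Ch1} is diagonal, and the resulting information is singular as soon as two entries of $m$ are nonzero. The matrix \eqref{info} avoids this, as do the non-diagonal rates of \cite{CT} in the linear case.

Let us outline the proof. As in \cite{LNT,Ch1}, Girsanov's theorem reduces LAN to a law of large numbers for a fractional derivative or integral of $g(Y)$. For $H<1/2$ this requires a decay of correlations much faster than Hairer's rate provides. To obtain it, we write $B=V+U$, where $U$ is a sum of independent finite-dimensional bumps, one in each unit interval, and $V$ is independent of $U$. Given $V$, the sequence $(Y_k)$ is a Markov chain in a random environment. We show that it satisfies a Doeblin condition, so it forgets its past quickly. An observable of $Y$, averaged over $U$, is then nearly a local function of $V$, and Gaussian maximal correlation yields the exponent $2H-2$. Several of these ingredients have antecedents: finite range decompositions of Gaussian fields \cite{BGM}, couplings for Markov chains in random environments \cite{GR,LT}, the use of finite-dimensional controls to study transition laws \cite{AKSS}, and the local independence of fBm \cite{NS}.

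Section \ref{sec:aux} gathers the auxiliary results and proves Theorem \ref{thm:erg}. Theorem \ref{thm:lan} is proved in Section \ref{sec:proof}. Section \ref{sec:mle} deals with the maximum likelihood estimator (MLE) and with examples.

\begin{notation}
The letter $C$ denotes a constant, and $\se(x)$ a function of the form $C\exp(-x^\delta/C)$ with $\delta>0$. Both may change from line to line. We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$, $|A|$ for the Lebesgue measure of a set $A$, and $\mathbb B_r$ for the closed ball of $\R^d$ with center $0$ and radius $r$. For a fixed $\lambda\in(0,H)$, the $\lambda$-H\"older seminorm of a path $X$ on $[k,k+1]$ is $[X]_k$. When $H>1/2$ and $\beta$ is involved, we choose $\lambda$ with $\beta\lambda>H-1/2$. Sums over $k<n$ start at $k=0$.
\end{notation}

\section{Auxiliary Results}\label{sec:aux}

\subsection{Stochastic analysis related to $B$}

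For a compactly supported step function $\phi:\R\to\R^d$ and a process $X$, write $X(\phi)=\int\langle\phi,dX\rangle$. Recall that
\begin{equation}\label{spec}
\be[B(\phi)^2]=\frac{c_H^2}{2\pi}\int_\R|\hat\phi(\xi)|^2|\xi|^{1-2H}d\xi .
\end{equation}
We begin with a correlation bound in the spirit of \cite{NS}.

\begin{lemma}\label{lem:corr}
If $\phi$ and $\chi$ are supported in intervals of length at most $n$, at distance at least $D>0$ from each other, then
\[
|\be[B(\phi)B(\chi)]|\le C(n/D)^{2-2H}\|B(\phi)\|_2\|B(\chi)\|_2 .
\]
\end{lemma}

\begin{proof}
By independence of the components, self-similarity and the Cauchy--Schwarz inequality, we may assume $d=1$, $n=1$ and $D\ge1$. Let $I$ be a unit interval containing the support of $\phi$, and let $w\in\cac^1(I)$. Extend $w$ to a function supported in an interval of length $3$, with supremum and Lipschitz norms at most $C\|w\|_{\cac^1(I)}$. Since $|2H-1|<1$, we have $\int|\hat w|^2|\xi|^{2H-1}d\xi\le C\|w\|_{\cac^1(I)}^2$. Plancherel's identity and \eqref{spec} then give
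\begin{equation}\label{dual}
\Big|\int\phi w\Big|\le C\|B(\phi)\|_2\|w\|_{\cac^1(I)} .
\end{equation}
Now $\be[B(\phi)B(\chi)]=\int\phi w$ with $w(s)=H(2H-1)\int\chi(t)|t-s|^{2H-2}dt$. Applying \eqref{dual} to $\chi$ in order to bound $w(s)$ and $w'(s)$, we get $\|w\|_{\cac^1(I)}\le CD^{2H-2}\|B(\chi)\|_2$. A second use of \eqref{dual} ends the proof.
\end{proof}

The next lemma provides the splitting of the noise.

\begin{lemma}\label{lem:split}
Let $\psi_1,\dots,\psi_r\in\cac_c^\infty(0,1)$ be linearly independent and $\cu=\{\sum_ix_i\psi_i:x_i\in\R^d\}$. There is a nondegenerate centered Gaussian law $\gamma$ on $\cu$ such that $B$ can be realized as
\[
B=V+U,\qquad U_t=\sum_{k\in\mathbb Z}U^k_{t-k},
\]
where the $U^k$ are i.i.d.\ with law $\gamma$, and $V$ is a continuous centered Gaussian process independent of $U$. The increments of $(V,U)$ are stationary under integer shifts.

Moreover, let $I,J$ be intervals with integer endpoints and length at most $n$, at distance at least $D\ge1$. If $F$ and $G$ are square integrable functions of the increments of $V$ on $I$ and $J$ respectively, then
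\begin{equation}\label{maxcor}
|\cov(F,G)|\le C(n/D)^{2-2H}\|F\|_2\|G\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $U^k=\eta\sum_iZ_{k,i}\psi_i$, with $\eta>0$ and independent standard normal vectors $Z_{k,i}$. Then $\be[U(\phi)^2]=\eta^2\sum_{i,k}|w_i(k)|^2$, where $w_i(s)=\int\phi(t)\psi_i'(t-s)dt$. Since $|\xi|^{1+2H}(1+\xi^2)|\hat\psi_i(\xi)|^2$ is bounded,
\[
\sum_k|w_i(k)|^2\le2\int_\R(|w_i|^2+|w_i'|^2)=\frac1\pi\int_\R|\hat\phi|^2\xi^2(1+\xi^2)|\hat\psi_i|^2d\xi\le C\,\be[B(\phi)^2].
\]
For small $\eta$ we thus have $\be[U(\phi)^2]\le\frac12\be[B(\phi)^2]$ for all $\phi$. The difference of the covariances of $B$ and $U$ is therefore the covariance of a Gaussian process $V$, which we take independent of $U$. It satisfies
\[
\tfrac12\be[B(\phi)^2]\le\be[V(\phi)^2]\le\be[B(\phi)^2],
\]
so it has a continuous version. Stationarity is read off the covariances.

If $\phi,\chi$ are supported in $I,J$, then $U(\phi)$ and $U(\chi)$ are independent. Hence $\be[V(\phi)V(\chi)]=\be[B(\phi)B(\chi)]$, and Lemma \ref{lem:corr} gives \eqref{maxcor} for $F=V(\phi)$ and $G=V(\chi)$. For two jointly Gaussian families, the maximal correlation between square integrable functionals equals the maximal correlation between linear ones \cite[Theorem 10.11]{Ja}. This gives \eqref{maxcor} in general.
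\end{proof}

From now on we fix $M\ge2N$ with $M(1-H)>1$.

\begin{lemma}\label{lem:conc}
There is a constant $C_0=C_0(M,H,\lambda,d)$ such that, if $X$ is $B$ or any process $V$ given by Lemma \ref{lem:split}, then for $n\ge1$ and $x\ge0$,
\[
\bp\Big(\Big(\sum_{k<n}[X]_k^M\Big)^{1/M}>C_0n^{1/M}+x\Big)\le e^{-x^2/C_0}.
\]
\end{lemma}

\begin{proof}
The seminorm $S(X)=(\sum_{k<n}[X]_k^M)^{1/M}$ is the supremum of the Gaussian variables $\sum_{k<n}a_kl_k(X)$. Here $a$ ranges over the unit ball of $\ell^{M/(M-1)}$, and
\[
l_k(X)=\frac{\langle v_k,X_{t_k}-X_{s_k}\rangle}{(t_k-s_k)^\lambda},\qquad |v_k|=1,\quad k\le s_k<t_k\le k+1 .
\]
Lemma \ref{lem:corr} gives $|\be[l_j(B)l_k(B)]|\le C(1+|j-k|)^{2H-2}$, and the sequence $(1+|k|)^{2H-2}$ belongs to $\ell^{M/2}$. By Young's inequality the variances of the sums $\sum a_kl_k(B)$ are bounded independently of $n$. Also $\be S(B)\le Cn^{1/M}$. Both bounds pass to $V=\be[B|V]$ by Jensen's inequality. We conclude with Borell's inequality: the supremum $S$ of a bounded separable centered Gaussian family with variances at most $s^2$ satisfies $\bp(S>\be S+x)\le e^{-x^2/(2s^2)}$.
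\end{proof}

\subsection{Basic properties of solutions}\label{sec:basic}

Fix $\te$ and write $b=b(\cdot;\te)$. Let $w$ be bounded and measurable, and let $\dot Z=b(Z+w)$. By Hypothesis \ref{hyp:conf}, $|Z|$ decreases at speed at least $\alpha$ as long as it exceeds $c(1+\|w\|_\infty)^N$. Therefore
\begin{equation}\label{ode}
|Z_t|\le\max\{|Z_0|-\alpha t,\ c(1+\|w\|_\infty)^N\}.
\end{equation}
In particular, \eqref{sde} has a unique global solution for every continuous driving path.

\begin{lemma}\label{lem:lyap}
For every $\ep>0$ there are arbitrarily large $T$ with the following property. There is a stationary sequence $\zeta_k\ge0$ of functionals of $B$ such that every solution of \eqref{sde}, whatever its initial value, satisfies
\[
|Y_{kT+t}|\le(|Y_{kT}|-\alpha t)_++\zeta_k,\qquad 0\le t\le T,
\]
and such that $\bp(\sum_{k<n}\zeta_k>\ep Tn+x)\le\se(n+x)$ for all $n\ge1$ and $x\ge0$.
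\end{lemma}

\begin{proof}
Let $T=\ell J$ with integers $\ell,J\ge1$, and set $w_j=\sup_{0\le t\le\ell}|\sigma(B_{j\ell+t}-B_{j\ell})|$. By \eqref{ode},
\[
|Y_{j\ell+t}|\le\max\{|Y_{j\ell}|-\alpha t,\ c(1+w_j)^N\}+w_j,\qquad0\le t\le\ell .
\]
Iterating gives the first claim with $\zeta_k=\sum_jw_j+c\max_j(1+w_j)^N$, where $j$ runs over $kJ\le j<(k+1)J$.

The process $B'=\ell^{-H}B_{\ell\,\cdot}$ is an fBm, and $w_j\le|\sigma|\ell^H[B']_j$. Set
\[
\Xi=\Big(\frac1{nJ}\sum_{j<nJ}(1+[B']_j)^M\Big)^{1/M}\ge1 .
\]
Bounding each maximum by an $\ell^M$ norm and using H\"older's inequality, we find
\[
\sum_{k<n}\zeta_k\le C\ell^HnJ\,\Xi+C\ell^{HN}nJ^{N/M}\Xi^N\le CTn\,(\ell^{H-1}+\ell^{HN-1}J^{-1/2})\,\Xi^N,
\]
with $C$ independent of $\ell$ and $J$. Choose first $\ell$ and then $J$ so large that the right side is at most $\ep Tn(\Xi/(2+C_0))^N$. Put $y=(1+x/(\ep Tn))^{1/N}\ge1$. The event $\{\sum_{k<n}\zeta_k>\ep Tn+x\}$ then implies $\Xi>1+C_0+y$. By Lemma \ref{lem:conc}, its probability is at most $\exp(-y^2n^{2/M}/C_0)$, and $y^2n^{2/M}\ge(n+x/(\ep T))^{2/M}$.
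\end{proof}

Set $\rho=\alpha/(8d)$ and apply the lemma with $\ep=\rho/16$. The process $T^{-1}Y_{Tt}$ solves \eqref{sde} with drift $b(T\cdot)$ and matrix $T^{H-1}\sigma$, and the new drift satisfies Hypothesis \ref{hyp:conf} with the same $\alpha$. Theorem \ref{thm:erg} is unaffected by this rescaling. Taking $T$ large, we may thus assume in its proof that
\begin{gather}
|Y_{k+t}|\le(|Y_k|-\alpha t)_++\zeta_k\quad(0\le t\le1),\qquad\bp\Big(\sum_{k<n}\zeta_k>\frac{\rho n}{16}+x\Big)\le\se(n+x),\label{N1}\\
|\sigma|(C_0+1)\le\rho/8 .\label{N2}
\end{gather}
Iterating \eqref{N1} gives $|Y_n|\le|y_0|+\alpha+\max_{0\le j<n}\sum_{k=j}^{n-1}(\zeta_k-\alpha)$ for $n\ge1$. A union bound over $j$, followed by \eqref{sde} and the polynomial growth of $b$, yields
\begin{equation}\label{mom}
\sup_{t\ge0}\bp(|Y_t|>x)\le\se(x),\qquad\sup_{t\ge0}\be\|Y_{t+\cdot}\|_{\cac^\lambda([0,L])}^K<\infty\quad\text{for all }K,L\ge1 .
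\end{equation}

\subsection{Ergodic properties of the equation}

In this subsection we work under \eqref{N1} and \eqref{N2}. Let $\Phi(y,v)$ be the value at time $1$ of the solution started from $y$ and driven by a path $v$ with $v_0=0$. Consider the compact subset of $\R^d\times\cac([0,1];\R^d)$ given by
\[
\ck=\{(y,v):\ |y|\le\rho,\ v_0=0,\ |\sigma|\,[v]_0\le\rho\}.
\]
The bumps in $\cu$ vanish at time $1$, so they act on $\Phi$ only through the drift. The next lemma shows that this is enough for a Doeblin condition.

\begin{lemma}\label{lem:doeblin}
There is a space $\cu$ as in Lemma \ref{lem:split} such that, for every nondegenerate Gaussian law $\gamma$ on $\cu$, there is $\ep_0>0$ with
\[
\gamma\{u:\Phi(y,v+u)\in A\}\ge\ep_0|A\cap\mathbb B_\rho|
\]
for all $(y,v)\in\ck$ and all Borel sets $A$.
\end{lemma}

\begin{proof}
\emph{Step 1: exact controls.} For $w\in L^\infty([0,1];\R^d)$, let $\Psi(y,w)=Z_1$, where $\dot Z=b(Z+\sigma w)$ and $Z_0=y$. If $u$ is continuous and $u_0=u_1=0$, then $\Phi(y,v+u)=\Psi(y,v+u)+\sigma v_1$. By \eqref{ode} and Gronwall's lemma,
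\begin{equation}\label{L1}
|\Psi(y,w)-\Psi(y,w')|\le C_R\|w-w'\|_{L^1}\qquad\text{if }|y|,\|w\|_\infty,\|w'\|_\infty\le R .
\end{equation}

Let $(\mathbf e_i)$ be the canonical basis of $\R^d$. The vector fields $b\mp\frac\alpha2\mathbf e_i$ point strictly inward on a large sphere. By Brouwer's theorem there are points $x_i^\pm$ with $b(x_i^\pm)=\pm\frac\alpha2\mathbf e_i$.

Let $(y,v)\in\ck$ and $z\in\mathbb B_{2\rho}$. Put $a=z-y-\sigma v_1$, so that $|a|\le4\rho=\alpha/(2d)$. Define a step function $\omega$ on $[0,1]$ as follows. On $[\frac{i-1}d,\frac id)$ it equals $x_i^+$ during a time $\frac1{2d}+\frac{a_i}\alpha$, and then $x_i^-$ during the remaining time $\frac1{2d}-\frac{a_i}\alpha$. Thus $\int_0^1b(\omega_s)ds=a$. Set
\[
Z_t=y+\int_0^tb(\omega_s)ds,\qquad w^z=\sigma^{-1}(\omega-Z)-v .
\]
Then $\dot Z=b(Z+\sigma(v+w^z))$, and hence
\begin{equation}\label{exact}
\Psi(y,v+w^z)+\sigma v_1=z .
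\end{equation}
As $(y,v,z)$ ranges over $\ck\times\mathbb B_{2\rho}$, the controls $w^z$ form a set which is bounded in $L^\infty$ and compact in $L^1$. Moreover $z\mapsto w^z\in L^1$ is Lipschitz, uniformly in $(y,v)$.

\smallskip
\noindent\emph{Step 2: finite-dimensional controls.} Let $I_i=(\frac{i-1}r,\frac ir)$ for $1\le i\le r$. Choose $\psi_i\in\cac_c^\infty(I_i)$ with $0\le\psi_i\le1$ and $r\int\psi_i\ge1-\frac1{2r}$. Let $\cu$ be the corresponding space, and set $\Pi_rw=\sum_i(r\int_{I_i}w)\psi_i$. The operators $\Pi_r$ are contractions of $L^1$ and of $L^\infty$. As $r\to\infty$ they converge strongly to the identity of $L^1$, hence uniformly on compact sets.

By \eqref{L1} and \eqref{exact}, we can therefore fix $r$, $\eta>0$ and $\Lambda$, independent of $(y,v)\in\ck$, with the following property. For each $u$ in $\cu_\eta=\{u\in\cu:\|u\|_\infty\le\eta\}$, the map
\[
F_u(z)=\Phi(y,v+\Pi_rw^z+u),\qquad z\in\mathbb B_{2\rho},
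\]
is $\Lambda$-Lipschitz and satisfies $|F_u(z)-z|\le\rho$.

\smallskip
\noindent\emph{Step 3: minorization.} For $x\in\mathbb B_\rho$, the map $z\mapsto x+z-F_u(z)$ sends $\mathbb B_{2\rho}$ into itself, so it has a fixed point. Hence the image of $F_u$ contains $\mathbb B_\rho$. Since $F_u$ is Lipschitz, $|A\cap\mathbb B_\rho|\le\Lambda^d|F_u^{-1}(A)|$. Integrate this inequality over $u\in\cu_\eta$, and use Fubini's theorem and the translation invariance of Lebesgue measure on $\cu$. We obtain
\[
|\cu_\eta|\,|A\cap\mathbb B_\rho|\le\Lambda^d\,|\mathbb B_{2\rho}|\,\big|\{u\in\cu_{R}:\Phi(y,v+u)\in A\}\big|,
\]
where $R=\eta+\sup_{y,v,z}\|w^z\|_\infty$. The density of $\gamma$ is bounded below on $\cu_R$, and the lemma follows.
\end{proof}

Fix this space $\cu$ and the decomposition $B=V+U$ of Lemma \ref{lem:split}. Note that $C_0$, and hence the normalization \eqref{N2}, does not depend on this choice. Write $V^k=(V_{k+t}-V_k)_{t\in[0,1]}$, and let $\cg_i$ be generated by the whole path $V$ and by $(U^k)_{k<i}$.

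\begin{lemma}\label{lem:couple}
Let $\eta,\eta'$ be $\cg_0$-measurable points of $\R^d$ with $\bp(|\eta|>x)+\bp(|\eta'|>x)\le\se(x)$. On an enlarged probability space there are processes $X,X'$, whose conditional laws given $\cg_0$ are those of the solutions started from $\eta,\eta'$ at time $0$, such that
\[
\bp(X_t\ne X'_t\text{ for some }t\ge n)\le\se(n).
\]
This bound depends on $\eta,\eta'$ only through the bound on their tails.
\end{lemma}

\begin{proof}
We drive $X$ and $X'$ by the same $V$ and by bumps $U^k$ and $U'^k$, chosen recursively for $k\ge0$. Call $k$ \emph{good} if $(X_k,V^k)$ and $(X'_k,V^k)$ both belong to $\ck$. If $X_k=X'_k$, or if $k$ is not good, take $U^k=U'^k$ with law $\gamma$, independent of $V$ and of the past. Otherwise, draw $(X_{k+1},X'_{k+1})$ from a maximal coupling of the images of $\gamma$ under $\Phi(X_k,V^k+\cdot)$ and $\Phi(X'_k,V^k+\cdot)$. Then draw each bump from $\gamma$ conditioned on producing the chosen endpoint.

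In all cases each bump has law $\gamma$ given $V$ and the past. So $X$ and $X'$ have the required conditional laws, and each is driven by an fBm. Once they meet at an integer time, they agree forever.

By Lemma \ref{lem:doeblin}, there is $\ep_1\in(0,1)$ such that at each good time they meet with conditional probability at least $\ep_1$. Let $\nu_n$ be the number of good $k<n$. Then $(1-\ep_1)^{-\nu_n}\mathbf 1_{\{X_n\ne X'_n\}}$ is a supermartingale, whence
\[
\bp(X_n\ne X'_n)\le(1-\ep_1)^{n/2}+\bp(\nu_n<n/2).
\]
By \eqref{N1}, $\min(|X_k|,\alpha)\le|X_k|-|X_{k+1}|+\zeta_k$. Summing over $k$, we see that outside an event of probability $\se(n)$,
\[
\rho\,\#\{k<n:|X_k|>\rho\}\le|\eta|+\sum_{k<n}\zeta_k\le\rho n/8 .
\]
The same holds for $X'$. By H\"older's inequality, Lemma \ref{lem:conc} and \eqref{N2}, outside an event of probability $\se(n)$ we also have
\[
\rho\,\#\{k<n:|\sigma|[V]_k>\rho\}\le|\sigma|\sum_{k<n}[V]_k\le|\sigma|(C_0+1)n\le\rho n/8 .
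\]
Hence $\bp(\nu_n<n/2)\le\se(n)$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
\emph{Step 1: proof of (i).} Let $\mathcal L_t^y$ be the law of $Y_{t+\cdot}$ when $Y_0=y$. Apply Lemma \ref{lem:couple} with $\eta'=y_0$, taking for $\eta$ the value at time $0$ of the solution started from $y$ at time $-h$. By \eqref{mom} we get
\[
\sup_{h\ge0}\|\mathcal L^y_{t+h}-\mathcal L^{y_0}_t\|_{\rm TV}\le\se(t).
\]
So $\mathcal L^{y_0}_t$ converges at the announced rate to a shift invariant law, which does not depend on $y_0$. This defines $\by$, which we extend to negative times by stationarity. The process $\sigma^{-1}(x_t-x_0-\int_0^tb(x_s)ds)$ is an fBm under each $\mathcal L_t^{y_0}$, hence under the limit. Thus $\by$ is a solution, and it inherits \eqref{mom}.

Lemma \ref{lem:doeblin} gives $\bp(Y_{k+1}\in A)\ge\ep_0|A\cap\mathbb B_\rho|\,\bp((Y_k,V^k)\in\ck)$. Averaging over $k<n$ and using the count of good times above, we obtain $\pi(A)\ge\frac{\ep_0}2|A\cap\mathbb B_\rho|$. In the original units this ball has radius $\rho T$, and $T$ can be taken arbitrarily large. So $\pi$ has full support.

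\smallskip
\noindent\emph{Step 2: localization.} We now prove (ii). After enlarging $L$, we may assume that $L$, $s=j$ and $t=k$ are integers. By \eqref{mom} we may also assume $D=k-j\ge4L$. Write $\mathbf F=F(Y_{j+\cdot})$ and $\mathbf G=G(Y_{k+\cdot})$. Let $Y^i$ be the solution started from $y_0$ at time $i$, and set
\[
G_n=\be[G(Y^{k-n}_{k+\cdot})\,|\,V]=\be[G(Y^{k-n}_{k+\cdot})\,|\,\cg_{k-n}],\qquad0\le n\le k .
\]
This is a function of the increments of $V$ on $[k-n,k+L]$, and $G_k=\be[\mathbf G|V]$. Define $F_l$ for $0\le l\le j$ in the same way.

Apply Lemma \ref{lem:couple} at time $k-n$ to the initial values $Y_{k-n}$ and $y_0$. Together with H\"older's inequality and \eqref{mom}, it gives
\begin{equation}\label{local}
\|\be[\mathbf G|\cg_{k-n}]-G_n\|_2\le\se(n),\qquad\text{and hence}\qquad\|G_k-G_n\|_2\le\se(n).
\end{equation}
Since $\mathbf F$ is $\cg_{j+L}$-measurable, \eqref{local} with $n=D-L$ yields
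\[
|\cov(\mathbf F,\mathbf G)-\cov(F_j,G_k)|=\big|\be\big[\mathbf F\,(\be[\mathbf G|\cg_{j+L}]-G_k)\big]\big|\le\se(D).
\]

\noindent\emph{Step 3: summation.} Put $F_{-1}=G_{-1}=0$. By \eqref{local}, $\|G_n-G_{n-1}\|_2\le\se(n)$, and likewise $\|F_l-F_{l-1}\|_2\le\se(l)$. We claim that
\[
|\cov(F_l-F_{l-1},G_n-G_{n-1})|\le\Big(\frac{l+n+L}D\Big)^{2-2H}\se(l)\,\se(n).
\]
If $n\le D/4$, the intervals $[j-l,j+L]$ and $[k-n,k+L]$ are at distance at least $D/2$, and the claim is \eqref{maxcor}. If $n>D/4$, it follows from the Cauchy--Schwarz inequality. Summing over $l$ and $n$ gives $|\cov(F_j,G_k)|\le CD^{2H-2}$, which proves (ii) for $Y$. The bound for $\by$ follows from (i) and \eqref{mom}, by letting $s\to\infty$ with $t-s$ fixed.
\end{proof}

\subsection{Girsanov transform}

We recall some facts from \cite{DU,NO}. For $t\ge0$ we have $B_t=\int_0^tK_H(t,s)dW_s$, where $K_H$ is the Molchan kernel and $W$ is a Brownian motion generating the same filtration as $(B_t)_{t\ge0}$. Let $f$ be continuous on $[0,\tau]$, and H\"older of order greater than $H-1/2$ if $H>1/2$. Set
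\[
(\ca f)_t=c_H^{-1}t^{H-1/2}D_{0+}^{H-1/2}[s^{1/2-H}f_s](t),
\]
where a Riemann--Liouville derivative of negative order is a fractional integral. Then $\ca f\in L^2[0,\tau]$ and
\begin{equation}\label{inv}
\int_0^tK_H(t,s)(\ca f)_s\,ds=\int_0^tf_s\,ds .
\end{equation}
For the constant function,
\begin{equation}\label{A1}
(\ca1)_t=\frac{\Gamma(3/2-H)}{c_H\Gamma(2-2H)}\,t^{1/2-H}=\sqrt{\kappa_H}\,\tau^{1-H}e_\tau(t),\qquad e_\tau(t)=\frac{\sqrt{2-2H}\,t^{1/2-H}}{\tau^{1-H}},
\end{equation}
and $e_\tau$ is a unit vector of $L^2[0,\tau]$. For $H=1/2$, $\ca$ is the identity. For $H\ne1/2$, put $d_H=(c_H\Gamma(1/2-H))^{-1}$ and $\iota=\mathbf 1_{\{H>1/2\}}$. Then
\begin{equation}\label{Aexp}
(\ca f)_t=\iota f_t(\ca1)_t+d_H\int_0^tr^{-H-1/2}(1-r/t)^{1/2-H}(f_{t-r}-\iota f_t)\,dr .
\end{equation}
For $f\in\cac^\beta_N$ we abbreviate $\ca[f(Y)]$ to $\ca f$. This is well defined on every $\lambda$-H\"older path $Y$.

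\begin{proposition}\label{prop:girs}
Let $\te,\te'\in\Theta$ and $f=\sigma^{-1}(b(\cdot;\te')-b(\cdot;\te))$. The laws $\bp^\tau_{\te'}$ and $\bp^\tau_\te$ are equivalent. If $Y$ solves \eqref{sde} with parameter $\te$, then
\[
\log\frac{d\bp^\tau_{\te'}}{d\bp^\tau_\te}(Y)=\int_0^\tau\langle(\ca f)_t,dW_t\rangle-\frac12\int_0^\tau|(\ca f)_t|^2dt .
\]
\end{proposition}

\begin{proof}
Let $\Lambda_\tau$ be the exponential of the right side. Set $T_n=\tau\wedge\inf\{t:\int_0^t|\ca f|^2\ge n\}$, and let $\Omega_n$ be the set of $\lambda$-H\"older paths with $\int_0^\tau|\ca f|^2<n$. By Girsanov's theorem, $\tilde W=W-\int_0^{\cdot\wedge T_n}(\ca f)_s\,ds$ is a Brownian motion under the probability $\Lambda_{T_n}\bp$. By \eqref{inv}, the associated fBm satisfies $\tilde B_t=B_t-\int_0^tf(Y_s)ds$ for $t\le T_n$.

Up to time $T_n$, the path $Y$ therefore coincides with the solution $Y'$ of \eqref{sde} with parameter $\te'$ and noise $\tilde B$. Since $\ca$ is causal, $Y\in\Omega_n$ if and only if $Y'\in\Omega_n$, and in that case $Y=Y'$ on $[0,\tau]$. Hence $\bp^\tau_{\te'}(A\cap\Omega_n)=\be[\Lambda_\tau\mathbf 1_{A\cap\Omega_n}(Y)]$ for every Borel set $A$. The sets $\Omega_n$ increase to the set of all $\lambda$-H\"older paths, and we conclude by letting $n\to\infty$.
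\end{proof}

\section{Proof of Theorem \ref{thm:lan}}\label{sec:proof}

We return to the original units and work under the parameter $\te$. We write $\pi(f)=\int f\,d\pi$. In Steps 1 and 2, $f\in\cac^\beta_N$ satisfies $\pi(f)=0$, and $f_t=f(Y_t)$. Estimates for vector valued $f$ are obtained componentwise.

\medskip
\noindent\emph{Step 1: truncation of the memory.} For $t\ge L\ge1$, set
\[
A^L_t=d_H\int_0^Lr^{-H-1/2}(f_{t-r}-\iota f_t)\,dr
\]
if $H\ne1/2$, and $A^L_t=f_t$ if $H=1/2$. We claim that there is $\nu>0$ such that
\begin{gather}
\be\int_0^\tau|(\ca f)_t|^2dt\le C\|f\|^2\tau\qquad(\tau\ge1),\label{energy}\\
\limsup_{t\to\infty}\|(\ca f)_t-A^L_t\|_2\le C\|f\|L^{-\nu}.\label{trunc}
\end{gather}
Both are clear for $H=1/2$, so let $H\ne1/2$. By \eqref{mom},
\begin{equation}\label{short}
\|f_{t-r}-\iota f_t\|_2\le C\|f\|(r\wedge1)^{\beta\lambda},\qquad\text{and}\qquad\int_0^1r^{\beta\lambda-H-1/2}dr<\infty .
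\end{equation}
The main point is to show that, for $1\le L\le t/2$,
\begin{equation}\label{tail}
\Big\|\int_L^tr^{-H-1/2}(1-r/t)^{1/2-H}(f_{t-r}-\iota f_t)\,dr\Big\|_2\le C\|f\|L^{-\nu}.
\end{equation}
If $H>1/2$, this holds with $\nu=H-1/2$ by Minkowski's inequality, after splitting the integral at $t/2$. If $H<1/2$, Theorem \ref{thm:erg} and \eqref{mom} give $|\be f_s|\le\|f\|\se(s)$ and
\[
|\be\langle f_s,f_{s'}\rangle|\le\|f\|^2\big(C(1+|s-s'|)^{2H-2}+\se(s)\se(s')\big).
\]
Since $2H-2<-1$, this kernel defines a bounded operator on $L^2(\R_+)$. Therefore
\[
\Big\|\int\phi(s)f_s\,ds\Big\|_2\le C\|f\|\,\|\phi\|_{L^2(\R_+)}
\]
for every compactly supported $\phi\in L^2(\R_+)$. As $(1-r/t)^{1/2-H}\le1$ and $\int_L^\infty r^{-2H-1}dr=CL^{-2H}$, we obtain \eqref{tail} with $\nu=H$.

Now use \eqref{Aexp} and \eqref{short}, together with \eqref{tail} for $L=1$ when $t\ge2$. This gives $\|(\ca f)_t\|_2\le C\|f\|(1+\iota t^{1/2-H})$, and \eqref{energy} follows. For fixed $L$ and $t\to\infty$, we have $\iota(\ca1)_t\to0$ and $(1-r/t)^{1/2-H}\to1$ uniformly in $r\le L$. So \eqref{trunc} follows as well.

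\medskip
\noindent\emph{Step 2: law of large numbers.} We show that $\ce(f)\le C\|f\|^2$ and that, in $L^1(\Omega)$,
\begin{equation}\label{lln}
\frac1\tau\int_0^\tau|(\ca f)_t|^2dt\longrightarrow\ce(f),\qquad\frac1{\sqrt\tau}\int_0^\tau e_\tau(t)(\ca f)_t\,dt\longrightarrow0 .
\end{equation}
Let $\bar A^L$ be the variable $A^L_0$ computed on the two-sided process $\by$. It is centered. The estimates of Step 1 apply to $\by$, and show that $\bar A^L$ converges in $L^2(\Omega)$, as $L\to\infty$, to a variable $\bar A$ with $\|\bar A\|_2\le C\|f\|$.

Suppose $H\ne1/2$. In the spectral representation of $f(\by)$, the variable $\bar A^L$ corresponds to the multiplier
\[
k_L(\xi)=d_H\int_0^Lr^{-H-1/2}(e^{-ir\xi}-\iota)\,dr .
\]
Thus $(k_L)$ is Cauchy in $L^2(\mu_f)$. It also converges to $c_H^{-1}(i\xi)^{H-1/2}$ at every $\xi\ne0$, and $\mu_f(\{0\})=0$ because the covariance of $f(\by)$ tends to zero. Consequently
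\begin{equation}\label{ident}
\be|\bar A|^2=\ce(f).
\end{equation}
For $H=1/2$ this identity is immediate.

For fixed $L$, the variable $A^L_t$ is a functional of $Y|_{[t-L,t]}$ with polynomial growth in the H\"older norm. Theorem \ref{thm:erg} thus applies to $A^L_t$ and to $|A^L_t|^2$. It shows that $\frac1\tau\int_L^\tau|A^L_t|^2dt\to\be|\bar A^L|^2$ in $L^2(\Omega)$. Since $e_\tau$ has norm one, it also gives
\[
\frac1\tau\,\be\Big|\int_L^\tau e_\tau(t)A^L_t\,dt\Big|^2\le\frac C\tau\int_0^\tau(1+r)^{2H-2}dr+\frac1\tau\int_0^\infty\se(r)^2dr\longrightarrow0 .
\]
By \eqref{energy}, \eqref{trunc} and the Cauchy--Schwarz inequality, replacing $\ca f$ by $A^L\mathbf 1_{[L,\infty)}$ in \eqref{lln} produces errors whose $L^1(\Omega)$ norms have $\limsup_{\tau\to\infty}$ at most $C_fL^{-\nu}$. Letting $L\to\infty$ and using \eqref{ident}, we obtain \eqref{lln}.

\medskip
\noindent\emph{Step 3: the information matrix.} Put $\tilde g=g-m$. By Step 2, $u^\T\Sigma u=\ce(\tilde gu)$ is finite. It vanishes if and only if $\mu_{\tilde gu}=0$, that is, if and only if $\tilde gu=0$ $\pi$-almost everywhere. As $g$ is continuous and $\pi$ has full support, this means that $gu$ is constant. Thus $u^\T\ci_\tau u=0$ if and only if $gu\equiv0$, which proves (i).

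Assume from now on that $\ci_\tau$ is positive definite, and let $\vp_\tau=\ci_\tau^{-1/2}$. Set
\[
J_\tau=\int_0^\tau(\ca g)_t^\T(\ca g)_t\,dt,\qquad S_\tau=\frac1\tau\int_0^\tau(\ca\tilde g)_t^\T(\ca\tilde g)_t\,dt,\qquad R_\tau=\frac1{\sqrt\tau}\int_0^\tau e_\tau(t)(\ca\tilde g)_t\,dt .
\]
By \eqref{lln} and polarization, $S_\tau\to\Sigma$ and $R_\tau\to0$ in probability. By \eqref{A1},
\begin{equation}\label{J}
J_\tau-\ci_\tau=\sqrt{\kappa_H}\,\tau^{3/2-H}(m^\T R_\tau+R_\tau^\T m)+\tau(S_\tau-\Sigma).
\end{equation}
Let $P$ be the orthogonal projection onto the range of $\Sigma$. We have just seen that $\tilde g=\tilde gP$, so $R_\tau=R_\tau P$ and $S_\tau-\Sigma=P(S_\tau-\Sigma)P$. The identity $\vp_\tau\ci_\tau\vp_\tau=I_q$ shows that $\sqrt\tau P\vp_\tau$ and $\tau^{1-H}m\vp_\tau$ are bounded. Hence \eqref{J} gives
\begin{equation}\label{bracket}
\vp_\tau J_\tau\vp_\tau\longrightarrow I_q\quad\text{in probability.}
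\end{equation}
A family of Brownian stochastic integrals whose brackets converge in probability to a constant matrix is asymptotically centered normal with that covariance \cite[Section 1.2]{Ku}. Therefore
\[
\Delta_\tau:=\vp_\tau\int_0^\tau(\ca g)_t^\T dW_t\longrightarrow\cn(0,I_q)\quad\text{in law.}
\]

\medskip
\noindent\emph{Step 4: the remainder.} Let $h=\vp_\tau u_\tau$ with $(u_\tau)$ bounded, and write
\[
\sigma^{-1}(b(\cdot;\te+h)-b(\cdot;\te))=gh+r_h .
\]
Splitting $r_h$ into $\pi(r_h)$ and a centered part, we deduce from \eqref{A1}, \eqref{energy} and \eqref{rem} that
\begin{equation}\label{remsmall}
\be\int_0^\tau|(\ca r_h)_t|^2dt\le C(\tau+\tau^{2-2H})\|r_h\|^2=o\big((\tau+\tau^{2-2H})|\vp_\tau|^{2p}\big).
\end{equation}
For $\tau\ge1$ we always have $|\vp_\tau|^2\le C/\min(\tau,\tau^{2-2H})$. In addition, $|\vp_\tau|^2\le C\tau^{2H-2}$ if $m$ is injective, and $|\vp_\tau|^2\le C/\tau$ if $\Sigma$ is invertible. In each case of \eqref{info}, the quantity $(\tau+\tau^{2-2H})|\vp_\tau|^{2p}$ is therefore bounded, and \eqref{remsmall} tends to zero.

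By Proposition \ref{prop:girs}, It\^o's isometry and the Cauchy--Schwarz inequality,
\[
\log\frac{d\bp^\tau_{\te+h}}{d\bp^\tau_\te}=\langle u_\tau,\Delta_\tau\rangle-\frac12u_\tau^\T\vp_\tau J_\tau\vp_\tau u_\tau+o_\bp(1).
\]
Together with \eqref{bracket}, this proves (ii).

\medskip
\noindent\emph{Step 5: optimality.} Let $d=q=1$, $\sigma=1$, $\Theta=(-1/2,1/2)$ and $r>1$. We consider, at the point $\te=0$, the model
\[
b(x;\te)=\begin{cases}-x+\te x+|\te|^r&\text{if }H<1/2,\\-x+\te+|\te|^rx&\text{if }H>1/2.\end{cases}
\]
Hypotheses \ref{hyp:conf} and \ref{hyp:reg} hold, and $\pi$ is a centered Gaussian law. In the first case $m=0$ and $p=2-2H$. In the second case $\Sigma=0$ and $p=1/(2-2H)$. The remainder in \eqref{rem} is a constant times $|h|^r$.

Let $\ce_0>0$ be the value of $\ce$ at the function $x\mapsto x$. Put $(I_1,I_2)=(\ce_0\tau,\kappa_H\tau^{2-2H})$ if $H<1/2$, and exchange $I_1$ and $I_2$ if $H>1/2$. By \eqref{A1} and \eqref{lln}, the stochastic integral in the log-likelihood ratio at $h$ has bracket
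\[
(1+o_\bp(1))\,s_\tau(h)^2,\qquad s_\tau(h)^2=h^2I_1+|h|^{2r}I_2,
\]
uniformly in $h$. Along a subsequence where $s_\tau(h_\tau)\to s$, the log-likelihood ratio at $h_\tau$ thus converges in law to $\cn(-s^2/2,s^2)$ if $s<\infty$, and to $-\infty$ in probability if $s=\infty$.

Hence LAN with a rate $\vp_\tau$ forces $s_\tau(\vp_\tau u)^2\to u^2$ for all $u$. Comparing $u=1$ and $u=2$ gives $\vp_\tau^2I_1\to1$ and $|\vp_\tau|^{2r}I_2\to0$. So $I_2/I_1^r\to0$, which means $r>p$. The choice $r=p$ proves (iii). For $H\ge3/4$, the choice $r=2$ shows that the drift $\te-(1-\te^2)x$ is not LAN at $0$. \qed

\begin{remark}\label{rk:LNT}
For $H>1/2$, identity \eqref{ident} reads
\[
\ce(f)=d_H^2\int_{\R_+^2}\frac{\be\langle f(\by_0)-f(\by_{-r_1}),f(\by_0)-f(\by_{-r_2})\rangle}{(r_1r_2)^{H+1/2}}\,dr_1dr_2,
\]
which is the quadratic form of \cite{LNT}. Using \eqref{J} and Step 4 with $h=u/\sqrt\tau$, we also recover the limit $\cn(-\frac12u^\T\Sigma u,u^\T\Sigma u)$ stated there. This requires only Hypotheses \ref{hyp:conf} and \ref{hyp:reg}, even when $\Sigma$ is singular.
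\end{remark}

\section{Efficiency of the MLE and examples}\label{sec:mle}

\subsection{Efficiency of the MLE}

Let $\ell:\R^q\to\R_+$ be a bounded, continuous, symmetric loss function with convex sublevel sets, and let $Z\sim\cn(0,I_q)$. Under LAN, the H\'ajek--Le Cam theorem \cite[Section II.12]{IH} states that every family of estimators $\hat\te_\tau$ satisfies
\begin{equation}\label{minimax}
\lim_{R\to\infty}\liminf_{\tau\to\infty}\sup_{|u|\le R}\be_{\te+\vp_\tau u}\,\ell\big(\vp_\tau^{-1}(\hat\te_\tau-\te)-u\big)\ge\be\,\ell(Z).
\end{equation}
We show that the MLE attains this bound. Call a function on $\R^d$ \emph{trivial} if it is zero (when $H\le1/2$) or constant (when $H>1/2$).

\begin{proposition}
Assume Hypotheses \ref{hyp:conf} and \ref{hyp:reg}, and one of the following.

\noindent\emph{(a)} The drift is affine in the parameter, the columns of $\hat b$ are linearly independent, and $\hat\te_\tau$ maximizes over $\R^q$ the log-likelihood, which is then a quadratic polynomial.

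\noindent\emph{(b)} The map $\te'\mapsto b(\cdot;\te')\in\cac^\beta_N$ is of class $\cac^{q+3}$, and $\hat\te_\tau$ maximizes the continuous version of the likelihood over a compact convex set $\Theta_0\subset\Theta$ with $\te$ in its interior. The functions $b(\cdot;\te')-b(\cdot;\te)$ for $\te'\in\Theta_0\setminus\{\te\}$, and $\hat bu$ for $u\ne0$, are all nontrivial.

Then
\begin{equation}\label{linear}
\ci_\tau^{1/2}(\hat\te_\tau-\te)=\Delta_\tau+o_\bp(1).
\end{equation}
In particular the left side converges in law to $\cn(0,I_q)$. Moreover, equality holds in \eqref{minimax}, and the lower limit there is a limit.
\end{proposition}

\begin{proof}
In both cases Theorem \ref{thm:lan}(ii) applies; in case (b) this is because $p<2$. In case (a), the left side of \eqref{linear} equals $(\vp_\tau J_\tau\vp_\tau)^{-1}\Delta_\tau$ whenever $J_\tau$ is invertible, so \eqref{linear} follows from \eqref{bracket}.

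Consider case (b). For $h\in K=\Theta_0-\te$, write $\sigma^{-1}(b(\cdot;\te+h)-b(\cdot;\te))=G_hh$, where $G_h=\int_0^1\sigma^{-1}\partial_\te b(\cdot;\te+sh)ds$. Set $m_h=\pi(G_h)$, and define the symmetric matrix $\Sigma_h$ by $u^\T\Sigma_hu=\ce(G_hu)$. Both are Lipschitz in $h$. Put
\[
X_\tau(h)=\tau^{-1/2}\ca(G_h-m_h)\in L^2[0,\tau],\qquad M_\tau(h)=\int_0^\tau X_\tau(h)^\T dW,\qquad N_\tau=\int_0^\tau e_\tau\,dW .
\]
By Proposition \ref{prop:girs}, the log-likelihood ratio at $\te+h$ is
\begin{align*}
\mathcal L_\tau(h)={}&\sqrt{\kappa_H}\,\tau^{1-H}\langle m_hh,N_\tau\rangle+\sqrt\tau\,\langle h,M_\tau(h)\rangle\\
&-\tfrac12\big\|\sqrt{\kappa_H}\,\tau^{1-H}e_\tau m_hh+\sqrt\tau\,X_\tau(h)h\big\|^2_{L^2[0,\tau]} .
\end{align*}
By \eqref{energy}, the derivatives in $h$ of $X_\tau$ and $M_\tau$ up to order $q+2$ are bounded in mean square, uniformly in $h\in K$ and $\tau\ge1$. The Sobolev embedding $W^{q+2,2}\subset\cac^1$, which also holds for Hilbert space valued maps, shows that the $\cac^1(K)$ norms of $X_\tau$ and $M_\tau$ are $O_\bp(1)$. The limits $\int_0^\tau X_\tau(h)^\T X_\tau(h)\to\Sigma_h$ and $\int_0^\tau e_\tau X_\tau(h)\to0$ given by \eqref{lln} are therefore uniform on $K$, in probability.

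Let $Q_\tau(h)^2=\kappa_H\tau^{2-2H}|m_hh|^2+\tau h^\T\Sigma_hh$. On the compact set $\{(s,v):s\ge0,\ |v|=1,\ sv\in K\}$, the function $G_{sv}v$ is never trivial. As in Step 3, it follows that $|m_{sv}v|^2+v^\T\Sigma_{sv}v$ is bounded below there by a positive constant if $H\le1/2$, and that $v^\T\Sigma_{sv}v$ is so bounded if $H>1/2$. In both cases $\tau|h|^2\le CQ_\tau(h)^2$ for $\tau\ge1$. Hence, uniformly on $K$,
\[
\mathcal L_\tau(h)=O_\bp(1)\,Q_\tau(h)-\tfrac12(1+o_\bp(1))\,Q_\tau(h)^2 .
\]
Put $\hat h=\hat\te_\tau-\te$. Since $\mathcal L_\tau(\hat h)\ge\mathcal L_\tau(0)=0$, we get $Q_\tau(\hat h)=O_\bp(1)$. Thus $\hat h=O_\bp(\tau^{-1/2})$ and
\[
\tau^{1-H}|m\hat h|\le CQ_\tau(\hat h)+C\tau^{1-H}|\hat h|^2=O_\bp(1).
\]
So $\hat u=\vp_\tau^{-1}\hat h$ is bounded in probability.

For $h=\vp_\tau u$ with $|u|\le R$, we have $|h|\le C\tau^{-1/2}$. Replacing $m_h$, $X_\tau(h)$ and $M_\tau(h)$ by their values at $0$ then changes $\mathcal L_\tau(h)$ by $O_\bp(\tau^{-H}+\tau^{-1/2})$. By \eqref{bracket},
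\[
\sup_{|u|\le R}\big|\mathcal L_\tau(\vp_\tau u)-\langle u,\Delta_\tau\rangle+\tfrac12|u|^2\big|\longrightarrow0\quad\text{in probability.}
\]
Comparing the values at $u=\hat u$ and $u=\Delta_\tau$ gives $|\hat u-\Delta_\tau|^2=o_\bp(1)$, which is \eqref{linear}.

Finally, let $u_\tau\to u$. By \eqref{lan}, \eqref{linear} and Le Cam's third lemma, $\vp_\tau^{-1}(\hat\te_\tau-\te)-u_\tau$ converges in law to $\cn(0,I_q)$ under $\bp^\tau_{\te+\vp_\tau u_\tau}$. The risk in \eqref{minimax} therefore converges to $\be\,\ell(Z)$, uniformly for $|u|\le R$.
\end{proof}

\subsection{Ornstein--Uhlenbeck and double-well cases}

Let $d=1$, $\sigma=1$ and $b(x;\te)=\te_2-\te_1x$ with $\te_1>0$. The stationary solution has mean $\te_2/\te_1$ and spectral density $\frac{c_H^2}{2\pi}|\xi|^{1-2H}(\te_1^2+\xi^2)^{-1}$. The powers of $|\xi|$ cancel in the definition of $\ce$, so that for every $H\in(0,1)$,
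\[
u^\T\ci_\tau u=\frac{\tau}{2\te_1}\,u_1^2+\kappa_H\tau^{2-2H}\Big(u_2-\frac{\te_2}{\te_1}u_1\Big)^2 .
\]
This agrees with the constant $1/(2\te_1)$ found in \cite{LNT}, and with the result of \cite{CT} for $H<1/2$.

Consider next $b(x;\te)=\te_1+\te_2x-\te_3x^3$ with $\te_3>0$, which is not contractive when $\te_2>0$. This drift satisfies Hypotheses \ref{hyp:conf} and \ref{hyp:reg}. It is affine in $\te$, and the functions $1,x,x^3$ are linearly independent. Hence, for every $H\in(0,1)$, the model is LAN at every $\te$ and the MLE is asymptotically efficient in the sense of \eqref{minimax}.

\end{document}
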